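\documentclass[10pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\inrad}{\mathrm{inrad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Bhf}{\tfrac{1}{2}B}

\begin{document}
\title{Local Asymmetry of Nodal Domains via Spherical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vphi$ be a Laplace eigenfunction with eigenvalue $\lambda$ on a closed
$n$-dimensional Riemannian manifold. D.~Mangoubi proved that $\{\vphi>0\}$
fills at least a fraction $c/\lambda^{(n-1)/2}$ of every ball whose middle
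half contains a zero of $\vphi$. We give a short proof of this theorem. Apart
from the Donnelly--Fefferman growth bound, which the original proof also uses,
it needs only the divergence theorem and Jensen's inequality. We also derive
his estimate for the inner radius of nodal domains.
\end{abstract}

\section{Introduction and Main Results}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $n\geq 2$, and $\vphi\not\equiv 0$ is a real solution of
\begin{equation}
\label{eigen}
 \Delta\vphi+\lambda\vphi=0,\qquad \lambda>0,
\end{equation}
where $\Delta=\mathrm{div}\circ\mathrm{grad}$. The components of
$\{\vphi\neq 0\}$ are its \emph{nodal domains}. The letters $c$ and $C$ stand
for positive constants which depend only on $(M,g)$ and may change from line
to line. If $B=B(x,R)$, we write $\Bhf=B(x,R/2)$. Our purpose is to give an
elementary proof of the following local asymmetry estimate.

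\begin{thm}[{\cite[Theorem 1.1]{Man08}}]
\label{thm:asym}
If $B\subseteq M$ is a geodesic ball and $\vphi$ vanishes at some point of
$\Bhf$, then
$$\frac{\Vol(\{\vphi>0\}\cap B)}{\Vol(B)}\geq\frac{c}{\lambda^{(n-1)/2}}\ .$$
\end{thm}

By a theorem of H.~Donnelly and C.~Fefferman~\cite{DonFef88}, doubling a ball
multiplies $\sup|\vphi|$ by at most $e^N$, where $N=C\sqrt\lambda$. Some
unique continuation result of this kind is unavoidable, since
Theorem~\ref{thm:asym} forbids $\vphi$ to vanish on an open set. The problem
is to turn the exponential bound $e^N$ on the growth into the polynomial bound
$N^{1-n}$ on the volume.

Two earlier lines of work are close to ours. The first begins with
F.~Nazarov, L.~Polterovich and M.~Sodin, who noted in~\cite[\S7.4]{NPS05} that
Carleman's method gives the bound $N^{1-n}$ for harmonic functions in $\RR^n$.
D.~Mangoubi~\cite{Man08} proved it for variable coefficients. He rescales the
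equation, selects a separated family of thin annuli in which $\sup\vphi^+$
grows slowly, and places a small ball in each of them. He then compares the
growth of $\vphi^+$ with that of $|\vphi|$. These steps rest on the maximum
principle, the local maximum principle and the weak Harnack inequality
\cite[Theorems 3.7, 9.20, 9.22]{GilTru83}. The later accounts
\cite{ManVol,ManRem} use the same kind of tools. Recently Z.~Wang~\cite{Wan26}
obtained the sharp bound $(\log N)^{1-n}$ for harmonic functions in $\RR^n$.
His argument uses analyticity and does not cover variable coefficients.

The second is the work of T.~Colding and W.~Minicozzi
\cite[Lemma 5 and Proposition 1]{ColMin11}, which follows an approach
of~\cite{DonFef88}. They differentiate spherical means and apply the
Li--Schoen mean value inequality to show that $\vphi^+$ and $|\vphi|$ have
comparable integrals over a small ball centered at a zero. The volume bound
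they deduce is exponentially small in $N$.

We observe that the same differentiation, applied to $|\vphi|$ as well as to
$\vphi$, replaces all of the elliptic estimates just mentioned. It gives a
single inequality between spherical means, Lemma~\ref{lem:means}. Let $m(s)$
be the mean of $\vphi^+$ on the sphere of radius $s$ about a zero, and let
$\theta(s)$ be the fraction of that sphere on which $\vphi>0$. For $s$ of
order $r$ the lemma yields
$$\theta(s)\geq\frac{c}{N^{n-1}}\cdot\frac{m(s)}{m(s+r/N)}\ .$$
The logarithm of the last quotient telescopes when integrated in $s$, and the
volume bound follows. Nothing has to be rescaled or selected. We keep
from~\cite{Man08} the reduction to the wavelength scale and the step
length~$r/N$.

For completeness we also prove the application given in~\cite{Man08}. We
include the upper bound and the case $n=2$, which are quoted there
from~\cite{ManInr}.

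\begin{thm}[\cite{Man08,ManInr}]
\label{thm:inrad}
Put $\alpha(n)=\frac{n-1}{4}+\frac{1}{2n}$. Every nodal domain $\Omega$ of
$\vphi$ satisfies
$$c\,\lambda^{-\alpha(n)}\leq\inrad(\Omega)\leq C\lambda^{-1/2}\ .$$
\end{thm}

For $n\geq3$ stronger lower bounds are now known. P.~Charron and
D.~Mangoubi~\cite{ChaMan24} obtained $c\lambda^{-1/2}(\log\lambda)^{-(n-2)/2}$
from the Logunov--Malinnikova Remez inequality, and Charron~\cite{Cha26} has
improved this further.

\paragraph{Organization of the Paper.}
Section~\ref{sec:means} states the inequality between spherical means.
Section~\ref{sec:pos-vol} deduces from it the bound on the positivity volume
in terms of growth. Theorem~\ref{thm:asym} is proved in
Section~\ref{sec:asym}, and Theorem~\ref{thm:inrad} in
Section~\ref{sec:inrad}. The proof of the inequality itself, which is
independent of Sections \ref{sec:pos-vol}--\ref{sec:inrad}, is in
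Section~\ref{sec:means-prf}.

\section{Spherical Means on the Wavelength Scale}
\label{sec:means}

This section fixes notation and states our one local estimate.

Fix $r_0>0$, smaller than the injectivity radius, such that in normal
coordinates on every ball of radius $r_0$ the metric is within a factor $2$ of
the Euclidean one. In polar coordinates about $p$ the volume element is
$s^{n-1}J_p(s,\xi)\,ds\,d\xi$, where $\xi\in S^{n-1}$, the function $J_p$ is
smooth and positive, and $J_p(0,\xi)=1$. Since $M$ is compact,
\begin{gather}
\label{jacobian}
 J_p\leq C,\qquad |\partial_sJ_p|\leq C_0J_p\qquad(0\leq s\leq r_0),\\
\label{volume}
 c\,r^n\leq\Vol(B(p,r))\leq Cr^n\qquad(0<r\leq 3\,\diam\, M),
\end{gather}
uniformly in $p$. Also $\lambda\geq\lambda_1$, where $\lambda_1$ is the first
positive eigenvalue of $M$.

For $0\leq s\leq r_0$ define the (unnormalized) spherical mean
$$A_pf(s)=\int_{S^{n-1}}f(\exp_p s\xi)\,J_p(s,\xi)\,d\xi\ .$$
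Thus
\begin{equation}
\label{polar}
 A_pf(0)=|S^{n-1}|\,f(p),\qquad
 \int_{B(p,r)}f=\int_0^r s^{n-1}A_pf(s)\,ds\ .
\end{equation}
We write $\vphi^+=\max\{\vphi,0\}$.

\begin{lem}
\label{lem:means}
There is $\eps=\eps(M,g)>0$ such that $\rho:=\eps/\sqrt\lambda$ is at most
$r_0$ and has the following property. If $\vphi(p)\geq0$, then
$$A_p|\vphi|(s)\leq 4\,A_p\vphi^+(t)\qquad\text{for all } 0\leq s\leq t\leq\rho\ .$$
\end{lem}

For a harmonic function $u$ in $\RR^n$ this holds with $2$ in place of $4$,
because the means of $|u|$ increase, the means of $u$ are constant, and
$|u|+u=2u^+$. Section~\ref{sec:means-prf} repeats this argument with an error
term.

\begin{cor}
\label{cor:submean}
For every $x\in M$ and $0<h\leq\rho$ we have
$|\vphi(x)|\leq Ch^{-n}\int_{B(x,h)}|\vphi|$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:means} with $s=0$, applied at $x$ to $\vphi$ or to $-\vphi$,
gives $|\vphi(x)|\leq CA_x|\vphi|(t)$. Multiply by $t^{n-1}$ and integrate
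over $0<t<h$.
\end{proof}

\section{Positivity Volume in Terms of Growth}
\label{sec:pos-vol}

In this section $p$ is a zero of $\vphi$, and
$$P=\{\vphi>0\},\qquad m(s)=A_p\vphi^+(s),\qquad \theta(s)=A_p\mathbf{1}_P(s)\ .$$
We prove

\begin{thm}
\label{thm:pos-vol}
Let $0<r\leq\rho/4$ and $N\geq1$. If
$0<\sup_{B(p,4r)}|\vphi|\leq e^N\sup_{B(p,r)}|\vphi|$, then
$$\Vol(P\cap B(p,4r))\geq\frac{c\,r^n}{N^{n-1}}\ .$$
\end{thm}

The first step is a pointwise bound.

\begin{prop}
\label{prop:pointwise}
If $\dist(x,p)=s<t\leq\rho$, then
$$|\vphi(x)|\leq C\Big(\frac{t}{t-s}\Big)^{n-1}m(t)\ .$$
\end{prop}

\begin{proof}
Put $h=t-s$. The ball $B(x,h)$ lies in the shell
$\{s-h<\dist(\cdot,p)<t\}$, whose width is at most $2h$. By
Corollary~\ref{cor:submean} and Lemma~\ref{lem:means},
\begin{equation*}
 |\vphi(x)|\leq\frac{C}{h^n}\int_{\max\{s-h,0\}}^{t}\tau^{n-1}A_p|\vphi|(\tau)\,d\tau
 \leq\frac{C}{h^n}\cdot 2h\cdot t^{n-1}\cdot4m(t)\ .\qedhere
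\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos-vol}]
Normalize so that $\sup_{B(p,r)}|\vphi|=1$. Then
\begin{equation}
\label{m-bounds}
 c\leq m(t)\leq Ce^N\qquad(2r\leq t\leq4r).
\end{equation}
The lower bound is Proposition~\ref{prop:pointwise} for $x\in B(p,r)$. The
upper bound follows from the hypothesis and~(\ref{jacobian}).

Let $h=r/N$ and $2r\leq s\leq3r$. Proposition~\ref{prop:pointwise} with
$t=s+h$ shows that $\vphi^+\leq CN^{n-1}m(s+h)\,\mathbf{1}_P$ on the sphere of
radius $s$ about $p$. Taking means over this sphere, we get
\begin{equation}
\label{key}
 m(s)\leq CN^{n-1}\,m(s+h)\,\theta(s)\ .
\end{equation}
In the next integral only the two end intervals survive, so
by~(\ref{m-bounds})
$$\frac1r\int_{2r}^{3r}\log\frac{m(s)}{m(s+h)}\,ds
 =\frac1r\int_{2r}^{2r+h}\log\frac{m(s)}{m(s+r)}\,ds
 \geq-\frac{N+C}{N}\geq-C\ .$$
By Jensen's inequality, the average of $m(s)/m(s+h)$ over $[2r,3r]$ is at
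least $e^{-C}$. Hence (\ref{polar}) and~(\ref{key}) give
\begin{equation*}
 \Vol(P\cap B(p,4r))\geq\int_{2r}^{3r}s^{n-1}\theta(s)\,ds
 \geq\frac{c\,r^{n-1}}{N^{n-1}}\int_{2r}^{3r}\frac{m(s)}{m(s+h)}\,ds
 \geq\frac{c\,r^n}{N^{n-1}}\ .\qedhere
\end{equation*}
\end{proof}

\paragraph{Remark.}
For harmonic functions in $\RR^n$, Proposition~\ref{prop:pointwise} is a
classical consequence of Poisson's formula. The acknowledgements
of~\cite{Man08} mention Poisson kernel estimates in an earlier version of that
paper, which we have not seen. No kernel estimates are needed here.

\section{Local Asymmetry in Arbitrary Balls}
\label{sec:asym}

We now insert the growth bound into Theorem~\ref{thm:pos-vol} and pass from
small balls to large ones. The following is the only result about
eigenfunctions which we quote without proof.

\begin{thm}[\cite{DonFef88}]
\label{thm:df}
If $r_0$ is chosen small enough in terms of $(M,g)$, then for all $x\in M$ and
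$0<r\leq r_0$
$$\sup_{B(x,2r)}|\vphi|\leq e^{C\sqrt\lambda}\sup_{B(x,r)}|\vphi|\ .$$
\end{thm}

As $M$ is connected, it follows that $\vphi$ does not vanish identically on
any ball. For large balls we need the well-known density of the nodal set. We
recall the standard proof (cf.~\cite[Lemma 1]{ColMin11}).

\begin{lem}
\label{lem:dense}
There is $K=K(M,g)\geq\eps$ such that every point of $M$ is within distance
$\delta:=K/\sqrt\lambda$ of a zero of $\vphi$.
\end{lem}

\begin{proof}
Zeros exist because $\int_M\vphi=0$. Suppose the nearest zero to $x$ is at
distance $R>0$, and let $\chi=(R/2-\dist(x,\cdot))^+$. Multiply~(\ref{eigen})
by $\chi^2/\vphi$ and integrate by parts:
$$\lambda\int\chi^2=\int\Big(2\chi\,\nabla\chi\cdot\frac{\nabla\vphi}{\vphi}
 -\chi^2\frac{|\nabla\vphi|^2}{\vphi^2}\Big)\leq\int|\nabla\chi|^2\ .$$
By~(\ref{volume}) this gives $\lambda R^{n+2}\leq CR^n$.
\end{proof}

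\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Put $\eta=\lambda^{-(n-1)/2}$. Theorem~\ref{thm:df}, applied twice, allows us
to take $N=C\sqrt\lambda\geq1$ in Theorem~\ref{thm:pos-vol}. Therefore
\begin{equation}
\label{small}
 \Vol(P\cap B(p,r))\geq c\,\eta\,r^n\qquad
 \text{whenever }\vphi(p)=0\text{ and }0<r\leq\rho\ .
\end{equation}
Let $R$ be the radius of $B$. We may assume $R\leq3\,\diam\, M$, and
by~(\ref{volume}) it suffices to show that $\Vol(P\cap B)\geq c\eta R^n$.

If $R\leq4\delta$, apply~(\ref{small}) at a zero $p\in\Bhf$ with
$r=\min\{R/2,\rho\}\geq cR$.

If $R>4\delta$, then for each $y\in\Bhf$ Lemma~\ref{lem:dense} provides a zero
$p$ with $B(p,\rho)\subseteq B(y,2\delta)\subseteq B$. By~(\ref{small}),
(\ref{volume}) and Fubini's theorem,
$$c\,\eta\,\rho^nR^n\leq\int_{\frac12B}\Vol(P\cap B(y,2\delta))\,dy
 \leq C\delta^n\,\Vol(P\cap B)\ .$$
Since $\rho/\delta=\eps/K$, the proof is complete.
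\end{proof}

\section{From Local Asymmetry to the Inner Radius}
\label{sec:inrad}

As in~\cite{Man08}, the inner radius is estimated through a Poincar\'e
inequality for a function which vanishes on a set of known volume. Instead of
capacities we use the Sobolev--Poincar\'e inequality~\cite[\S4.5.2]{EvaGar92}:
if $n\geq3$, $q=2n/(n-2)$, and $v$ is a Lipschitz function with mean value $b$
on a ball $B\subset\RR^n$, then
\begin{equation}
\label{sobolev}
 \|v-b\|_{L^q(B)}\leq C(n)\,\|\nabla v\|_{L^2(B)}\ .
\end{equation}
The use of circles for $n=2$ goes back to Hayman~\cite{Hay78}, and the
averaging over centers is in the spirit of Lieb~\cite{Lie83}.

Let $\Omega$ be a nodal domain. Changing the sign of $\vphi$ if necessary, we
assume $\vphi<0$ in $\Omega$. The function $v=\vphi\mathbf{1}_\Omega$ is
Lipschitz and vanishes wherever $\vphi\geq0$. Testing~(\ref{eigen}) against
$v$ gives $\int_M|\nabla v|^2=\lambda\int_Mv^2$.

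\begin{lem}
\label{lem:poincare}
If $B=B(p,r)$, where $\vphi(p)=0$ and $r\leq\rho$, then
$$\int_Bv^2\leq Cr^2\eta^{2/n-1}\int_B|\nabla v|^2\ .$$
\end{lem}

\begin{proof}
Let $n\geq3$. Using normal coordinates, we get~(\ref{sobolev}) on $B$ for some
constant $b$. Since $v=0$ on $P$, we have
$|b|\,\Vol(P\cap B)^{1/q}\leq\|v-b\|_{L^q(B)}$. So, by~(\ref{small}),
$$\|v\|_{L^q(B)}\leq\|v-b\|_{L^q(B)}+|b|\,\Vol(B)^{1/q}
 \leq C\eta^{-1/q}\|\nabla v\|_{L^2(B)}\ .$$
It remains to note that $\|v\|_{L^2(B)}\leq Cr\|v\|_{L^q(B)}$ by H\"older's
inequality, and that $2/q=1-2/n$.

Let $n=2$. By Lemma~\ref{lem:means} with $s=t$, the function $\vphi$ cannot be
negative on a whole circle of radius $s\leq r$ about $p$. Thus $v$ has a zero
on each such circle $\Gamma$. The length of $\Gamma$ is at most $Cr$, so
$\int_\Gamma v^2\leq Cr^2\int_\Gamma|\nabla v|^2$ for almost every $s$. Now
integrate in $s$.
\end{proof}

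\begin{proof}[Proof of Theorem~\ref{thm:inrad}]
Let $d=\inrad(\Omega)=\max_x\dist(x,M\setminus\Omega)$. The upper bound is
Lemma~\ref{lem:dense}. For the lower bound we may assume $2d\leq\rho$, because
$\alpha(n)\geq1/2$ and $\lambda\geq\lambda_1$.

Suppose $B(x,d)$ meets $\Omega$. Its closure is connected and also meets
$M\setminus\Omega$, so it contains a point $p\in\partial\Omega$. Then
$\vphi(p)=0$ and $B(x,d)\subseteq B(p,2d)\subseteq B(x,3d)$. By
Lemma~\ref{lem:poincare},
$$\int_{B(x,d)}v^2\leq Cd^2\eta^{2/n-1}\int_{B(x,3d)}|\nabla v|^2\ .$$
If $B(x,d)$ misses $\Omega$, this inequality is trivial. Integrating it over
$x\in M$ and using~(\ref{volume}), we obtain
$$\int_Mv^2\leq Cd^2\eta^{2/n-1}\int_M|\nabla v|^2
 =Cd^2\eta^{2/n-1}\lambda\int_Mv^2\ .$$
Since $\eta^{2/n-1}\lambda=\lambda^{1+(n-1)(n-2)/(2n)}=\lambda^{2\alpha(n)}$,
we conclude that $d\geq c\lambda^{-\alpha(n)}$.
\end{proof}

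\section{Proof of the Spherical Mean Estimate}
\label{sec:means-prf}

It remains to prove the lemma of Section~\ref{sec:means}. We differentiate the
means as in~\cite[Lemma 5]{ColMin11}, and we smooth $|\vphi|$ as in the usual
proof of Kato's inequality~\cite{Kat72}.

\begin{proof}[Proof of Lemma~\ref{lem:means}]
Let $C_0$ be the constant in~(\ref{jacobian}). Since $\lambda\rho^2=\eps^2$
and $\rho\leq\eps/\sqrt{\lambda_1}$, we can choose $\eps$ independently of
$\lambda$ so that $\rho\leq r_0$ and $\lambda\rho^2+C_0\rho\leq1/4$. Fix
$t\leq\rho$ and put
$$a=\max_{0\leq s\leq t}A_p|\vphi|(s)\ .$$

Let $f=F(\vphi)$, where $F$ is smooth and convex, $F(0)=0$ and $|F'|\leq1$.
Then $|f|\leq|\vphi|$ and
$$\Delta f=F''(\vphi)|\nabla\vphi|^2-\lambda\vphi F'(\vphi)\geq-\lambda|\vphi|\ .$$
For $0<s\leq t$, the divergence theorem together with (\ref{jacobian})
and~(\ref{polar}) gives
$$\frac{d}{ds}A_pf(s)=s^{1-n}\int_{B(p,s)}\Delta f
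 +\int_{S^{n-1}}f(\exp_ps\xi)\,\partial_sJ_p\,d\xi
 \geq-(\lambda s+C_0)\,a\ .$$
By the choice of $\eps$, integration yields
\begin{equation}
\label{monotone}
 A_pf(s)\leq A_pf(t)+a/4\qquad(0\leq s\leq t).
\end{equation}

First take $F(y)=\sqrt{y^2+\kappa^2}-\kappa$ and let $\kappa\downarrow0$. Then
$f\to|\vphi|$ uniformly, and maximizing over $s$ in~(\ref{monotone}) gives
$$a\leq A_p|\vphi|(t)+a/4\ .$$
Next take $F(y)=y$ and $s=0$. As $\vphi(p)\geq0$, we get
$$0\leq A_p\vphi(t)+a/4\ .$$
Since $|\vphi|+\vphi=2\vphi^+$, the sum of the last two inequalities says that
$a\leq4A_p\vphi^+(t)$.
\end{proof}

\end{document}
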